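# Renormalons of the beta function in every renormalization scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one coupling, the factorial divergence that Dyson–Schwinger equations produce in renormalization group functions can be removed by a change of scheme, and minimal subtraction is widely expected to remove it. We show that with several couplings it can survive in every scheme. For four-dimensional multicomponent $\phi^4$ theory, with all graphs included, we extract from the beta function a scheme-independent series, compute it exactly, and find that it is singular at the first ultraviolet renormalon. Consequently the planar beta function of the general model of twelve or more matrices diverges factorially in every scheme, and with many fields the beta function outgrows the instanton prediction. In minimal subtraction we also solve the two-chain equation by Eulerian polynomials and obtain Borel singularities off the real axis.

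## 1. Introduction

Inserting full propagators into $m$ edges of a primitive Feynman graph gives a Dyson–Schwinger equation of the form

$$\partial_L W=c\,H(\partial_{L_1},\dots,\partial_{L_m})\prod_{i=1}^m P(x_i,L_i)\Big|_{L_1=\dots=L_m=L}.\tag{1}$$

Here $P$ is the dressing factor of the propagator, $L$ is the logarithm of the scale, and $H$ is the Mellin transform of the graph with its overall pole removed [KY, OY]. Borinsky, Dunne and Yeats [BDY], building on [BK], studied the self-consistent equation with one insertion place and $H$ the reciprocal of a polynomial. They interpreted its anomalous dimension by labelled tubings and related its factorial growth to the poles of $H$. Borel singularities of this origin are called *renormalons* [Be].

That analysis uses a kinematic renormalization scheme, and one would like to know whether the divergence belongs to the renormalization group or only to the scheme. With one coupling, a formal reparametrization makes the beta function a polynomial [tH]. In minimal subtraction (MS), single bubble chains give convergent renormalization group functions [PP], as do the nested chains examined in [DDRS]. For the equations of [BK], Balduf found numerically that the passage to MS is itself factorially divergent [Ba]. Such evidence supports two common expectations, recently recorded as conjectures by Balduf and Panzer [BP]: renormalization group functions in MS have no renormalons, and they have no Borel singularities off the real axis.

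We show that both expectations fail when there are several couplings, and that the first fails in *every* scheme. Our main result, Theorem 4.3, is an exact identity satisfied by the beta function of the general massless $\phi^4$ theory in four dimensions. One side is built from the beta function alone. The other is built from the Mellin transform of a single graph and is singular at the first ultraviolet renormalon. No graphs are neglected. There are two consequences, each valid in every scheme.

- The planar beta function of the model of $n\ge12$ matrices diverges factorially for almost every quartic potential, although the number of planar graphs grows only exponentially (Corollary 4.5).
- There are stable potentials in $4N+6$ fields whose beta function has a factorial growth rate at least proportional to $N$, while the rate predicted by instantons is at most $1$ (Corollary 4.6).

In MS we can see the mechanism explicitly. The counterterms of a graph with two bubble chains are generalized Eulerian numbers, and individual graphs contribute factorially (Section 3). The resulting coefficient of the $1/N$ expansion has a Borel transform that is holomorphic along the whole real axis but, for almost all positive couplings, is not entire (Theorem 4.7).

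Scheme invariants of multi-coupling beta functions were studied at low loop orders by Jack and Osborn [JO]. The classical rigorous results on renormalons in $\phi^4$ theory are upper bounds [CR, DFR]. The obstacle to a lower bound is that the strength of a renormalon receives contributions from all orders and might vanish; [BDY] meet the same issue with their Stokes constants. We avoid it by arranging that the unknown contributions form a product of functions of one variable each. Such a product cannot cancel a pole along a diagonal.

The conjectures of [BP] are discussed there for the one-coupling $O(N)$ model. Our results do not decide that case.

## 2. A Dyson–Schwinger equation inside the complete theory

Consider $n$ massless real scalar fields in Euclidean dimension $4-2\epsilon$ with potential $\frac{16\pi^2}{4!}\lambda(\phi)$, where $\lambda$ is a quartic form. All Green functions are formal power series in the coefficients of $\lambda$.

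**Definition 2.1.** A *scheme* assigns a counterterm to each one-particle irreducible (1PI) loop graph with two or four legs, so that Bogoliubov's recursion gives finite amplitudes. The counterterm is a Laurent series in $\epsilon$ depending only on the graph, multiplied by $p^2$ when there are two legs. Graphs containing tadpoles vanish and receive no counterterm.

Thus a finite part may be chosen freely for every other graph, with no condition on its growth. MS, $\overline{\mathrm{MS}}$ and symmetric momentum subtraction are examples. We use the standard theorem that in each scheme the renormalized Green functions satisfy renormalization group equations with finite coefficients [Co, CK]. At $\epsilon=0$ we write

$$\dot\lambda=\mu^2\frac{d\lambda}{d\mu^2}=\boldsymbol\beta(\lambda)=\sum_{k\ge2}\boldsymbol\beta_k(\lambda),$$

with $\boldsymbol\beta_k$ homogeneous of degree $k$.

The *planar theory* is the 't Hooft limit of the model of $n$ Hermitian matrices with potential $\lambda_{abcd}\operatorname{tr}\phi_a\phi_b\phi_c\phi_d$. Its graphs are drawn in a disc with the legs on the boundary, and $\boldsymbol\beta$ denotes its single-trace beta function. The preceding statements apply to it as well. (Contracting a divergent double-trace subgraph of a planar graph produces a tadpole, so double-trace counterterms do not enter.)

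Let $K$ be a connected graph with four-valent vertices, four legs and $\ell\ge1$ loops. Assume that $K$ is *primitive*: every nonempty proper set $J$ of edges satisfies $|J|>2\ell(J)$, where $\ell(J)$ is its loop number. Give the edge $e$ the propagator $(k_e^2)^{\rho_e-1}$. Fix Euclidean external momenta with nonzero flow through $K$, and scale them by $e^{L/2}$. With $\omega=\ell\epsilon-\sum_e\rho_e$, the Feynman integral is $e^{-\omega L}H(\rho;\epsilon)/\omega$, where

$$H(\rho;\epsilon)=\Gamma(1+\omega)\int_{\alpha_e>0}\delta\Big(1-\sum_e\alpha_e\Big)\,\mathcal U^{\epsilon-2}\Big(\frac{\mathcal U}{\mathcal F}\Big)^{\omega}\prod_e\frac{\alpha_e^{-\rho_e}\,d\alpha_e}{\Gamma(1-\rho_e)}\tag{2}$$

and $\mathcal U,\mathcal F$ are the Symanzik polynomials. We write $H(\rho)=H(\rho;0)$. For nonempty proper $J$, put

$$\omega_J=|J|-(2-\epsilon)\ell(J)-\sum_{e\in J}\rho_e.$$

We need three standard consequences of power counting [Sp, Pa].

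- **(a)** $H$ is holomorphic near the origin.
- **(b)** For real parameters with $\omega=0$ and all $\rho_e<1$, the integral (2) converges exactly when all $\omega_J>0$. It is then positive and analytic.
- **(c)** The restriction of $H$ to $\omega=0$ continues meromorphically, with poles only where some $\omega_J\in\mathbb Z_{\le0}$.

We now choose a potential that singles out $K$. Mark $m$ edges of $K$ and call them $1,\dots,m$. Introduce a field $\phi_f$ for each edge or leg $f$. It has $N$ components if $f$ is marked and one component otherwise. Writing $\phi_f^1$ for the first component, let

$$\lambda(\phi)=\sum_{i=1}^m x_i|\phi_i|^4+\sum_{v\in V(K)}h_v\prod_{f\ni v}\phi_f^1+g\prod_{f\text{ leg}}\phi_f .\tag{3}$$

In the planar theory, $K$ is drawn in a disc, each $\phi_f$ is one matrix, and each term of (3) is a trace, with the cyclic orders taken from the drawing. Since $\boldsymbol\beta_k$ is a polynomial, it does no harm that these terms are not Hermitian.

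Put $h=\prod_vh_v$ and work modulo the ideal generated by $h_v^2$, $gh_v$ and $g^2$. This only selects certain Taylor coefficients of the complete theory.

**Lemma 2.2.** *Modulo this ideal, the 1PI loop graphs with two or four legs are of two kinds: graphs involving a single field $\phi_i$, and copies of $K$ with propagator corrections on the marked edges.*

*Proof.* A $g$-vertex carries four distinct fields and shares none with an $x_i$-vertex, so it cannot occur. Let $S$ be the set of $v$ for which the $h_v$-vertex occurs. If $S$ is empty, connectedness forces a single field.

Suppose that $S$ is nonempty. If $f$ is incident to exactly one vertex of $S$, then by parity $\phi_f$ appears on a leg of the graph. There are $4|S|-2e(S)$ such $f$, where $e(S)$ counts the edges of $K$ inside $S$. If $S\neq V(K)$, primitivity shows that each component of the induced subgraph contributes at least $6$ to this number, unless it is a single vertex, which contributes $4$. Hence $S$ is a single vertex or all of $V(K)$.

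If $S=\{v\}$, any $x_i$-vertices are joined to the rest of the graph by just one edge. There are therefore none, and the graph has no loop. If $S=V(K)$, the legs are those of $K$, and the part carrying $\phi_i$ is attached only at the two ends of the edge $i$. Each of its components has an even number of attachments, so it is a connected propagator correction. ∎

By the lemma, the $h_v$ receive no vertex counterterms and only the marked fields are renormalized. The flow therefore reads

$$\dot x_i=\beta(x_i),\qquad \dot h_v=h_v\sum_{i\ni v}\gamma(x_i),\qquad \dot g=h\,R(x_1,\dots,x_m).\tag{4}$$

Here $\beta$ and $\gamma$ are the beta function and field anomalous dimension of the $O(N)$ model, or of the planar one-matrix model. The last equation defines the series $R$. The coefficients of all three series are Taylor coefficients of $\boldsymbol\beta$.

Write the renormalized propagator of $\phi_i$ as $P(x_i,L)/k^2$, with $L=\log(k^2/\mu^2)$. Its renormalization group equation is

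$$\partial_LP=DP,\qquad D=\beta(x)\partial_x+2\gamma(x).\tag{5}$$

From the one-loop bubble and the two-loop sunset we have, in every scheme,

$$\beta=\sum_{j\ge1}b_jx^{j+1},\qquad 2\gamma=\sum_{j\ge2}c_jx^j,\qquad \partial_LP=\kappa x^2+O(x^3),\tag{6}$$

with $b_1>0$ and $\kappa\ne0$. In the $O(N)$ model, $b_1=(N+8)/6$ and $\kappa=(N+2)/36$. We need no other information about these series.

Let $D_i$ be the operator $D$ in the variable $x_i$, and set $\rho_e=0$ on the unmarked edges.

**Proposition 2.3.** *In every scheme there are a constant $c\neq0$ and a series $W_0\in\mathbb C[[x_1,\dots,x_m]]$ such that*

$$R=c\,H(D_1,\dots,D_m)\prod_{i=1}^mP(x_i,0)-(D_1+\dots+D_m)W_0 .\tag{7}$$

The right side is well defined because each $D_i$ raises the degree.

*Proof.* The renormalized 1PI function of the four leg fields is proportional to $g+hW(x,L)$. By Lemma 2.2, $W$ is a nonzero constant times the integral of $K$ with renormalized propagators, plus a counterterm independent of $L$.

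At each order, the regulated propagator is a finite combination of the functions $e^{-j\epsilon L}$. Insert these into $K$ and differentiate in $L$. This removes the counterterm and the factor $1/\omega$. By (a) we may expand $H$ and let $\epsilon\to0$; at a fixed order in $x$, all sufficiently high derivatives of the propagator carry positive powers of $\epsilon$. The result is (1).

The leg fields are not renormalized, so $g+hW$ is invariant under the flow. Every marked edge has two ends, so $\dot h=2h\sum_i\gamma(x_i)$. Hence

$$R-\partial_LW+(D_1+\dots+D_m)W=0.$$

Now use (1) and (5) and set $L=0$. ∎

## 3. Combinatorial interpretation of minimal subtraction

Before treating the complete theory, we examine a limit in which the MS coefficients can be written down. Section 4.2 does not depend on this section.

Take $K$ to be the tetrahedron $K_4$, with one leg at each of its vertices $1,2,3,4$, and mark no edges. For $v=1,2$, introduce a further $N$-component field $\Phi_v$ and replace the $h_v$-term of (3) by

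$$\frac{6y_v}{N}\big(|\Phi_v|^2+h_v\phi_{f_1}\phi_{f_2}+h_v'\phi_{f_3}\phi_{f_4}\big)^2 .\tag{8}$$

Here $f_1$ is the leg at $v$, the edge $f_2$ joins $v$ to $v+2$, and $f_3,f_4$ are the other two edges at $v$. At leading order in $1/N$, the coefficient of $hh_1'h_2'$ in $\dot g$ comes from the graphs $K_{ab}$ in which the vertices $1$ and $2$ are replaced by chains of $a$ and $b$ bubbles. Up to a nonzero constant, this coefficient is

$$N^{-2}y_1y_2\,w(y_1,y_2)+O(N^{-3}),\qquad w=\sum_{a,b\ge0}w_{ab}\,y_1^ay_2^b .$$

Set $\mu=1$. A bubble equals $z(\epsilon)(k^2)^{-\epsilon}/\epsilon$, with $z$ holomorphic near $0$ and $z(0)=1$. A minimally subtracted chain of $a$ bubbles is therefore

$$y^{a+1}\epsilon^{-a}\big(1-z(\epsilon)(k^2)^{-\epsilon}\big)^a.$$

By infrared rearrangement [Vl], we may set the external momenta at the vertices $1$ and $2$ to zero. The chains then shift the exponents $\rho_1,\rho_2$ of the opposite edges $13$ and $24$. Absorb the powers of $z$ into

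$$\tilde H(\rho_1,\rho_2;\epsilon)=z(\epsilon)^{-(\rho_1+\rho_2)/\epsilon}H(\rho_1,\rho_2;\epsilon),$$

which is holomorphic near the origin. Up to sign, the MS coefficient of a graph is its loop number times the residue that remains after subtracting subdivergences. So, with $d=a+b$ and $\ell=3$,

$$w_{ab}=(\ell+d)\,[\epsilon^{d}]\sum_{i=0}^a\sum_{j=0}^b(-1)^{i+j}\binom ai\binom bj\frac{\tilde H(-i\epsilon,-j\epsilon;\epsilon)}{\ell+i+j}.\tag{9}$$

We can evaluate (9) for any $\ell\ge1$ and any holomorphic germ $\tilde H$. Define

$$\Pi(\rho,\epsilon)=\tilde H(\rho,\ell\epsilon-\rho;\epsilon),\qquad p_d(i)=[\epsilon^d]\,\Pi(-i\epsilon,\epsilon),\qquad \hat w(u_1,u_2)=\sum_{a,b}w_{ab}\frac{u_1^au_2^b}{a!\,b!}.$$

Note that $p_d$ is a polynomial of degree at most $d$.

**Theorem 3.1.** *The coefficients (9) satisfy*

$$\sum_{a+b=d}\frac{w_{ab}}{a!\,b!}\,r^a=\frac{(\ell-1)!}{(\ell+d-1)!}\,(1+r)^{\ell+d}\;p_d(r\partial_r)\,(1+r)^{-\ell}.\tag{10}$$

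*In particular,*

$$\hat w(u,-u)=\Pi(u,0).\tag{11}$$

*Proof.* The numerator $[\epsilon^d]\tilde H(-i\epsilon,-j\epsilon;\epsilon)$ is a polynomial in $i,j$ of degree at most $d$. It agrees with $p_d(i)$ on the line $\ell+i+j=0$. The difference is therefore $\ell+i+j$ times a polynomial of degree less than $d$, and the alternating sums annihilate that polynomial. So we may replace the numerator by $p_d(i)$.

The sum over $j$ is now a beta integral, equal to $b!\,(\ell+i-1)!/(\ell+i+b)!$. This gives

$$\frac{w_{ab}}{a!\,b!}=\frac1{(\ell+d-1)!}\sum_{i=0}^a(-1)^i\binom{\ell+d}{a-i}\frac{(\ell+i-1)!}{i!}\,p_d(i),$$

which is the coefficient of $r^a$ on the right of (10). That side is a polynomial of degree at most $d$, so (10) follows. Its value at $r=-1$ is $[i^d]p_d(i)=(-1)^d[\rho^d]\Pi(\rho,0)$, which proves (11). ∎

**Example 3.2.** Take $\ell=1$ and $\tilde H=1/(1-\rho_1)$, the rescaled Yukawa kernel of [BDY]. Then $p_d(i)=(-i)^d$, and (10) is the classical formula for the Eulerian polynomials. If $E(d,b)$ counts the permutations of $d$ letters with $b$ descents, then

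$$w_{ab}=(-1)^b\,\frac{E(a+b,b)}{\binom{a+b}{b}},\qquad \hat w(u_1,u_2)=\frac{u_1+u_2}{u_2+u_1e^{-u_1-u_2}}.$$

With one chain only the identity permutation is counted. Thus $w_{a0}=1$, in place of the factorial coefficients of the kinematic chain approximation. With two chains all permutations are counted, and

$$\hat w(u,0)=e^u,\qquad \hat w(u,-u)=\frac1{1-u},\qquad \hat w(u,u)=1+\tanh u .$$

The renormalon is absent on the axis and unchanged on the antidiagonal. On the diagonal the singularities are imaginary.

**Example 3.3.** For the tetrahedron, $\Pi(\rho,0)$ is the two-loop propagator integral with central index $1-\rho$. By Kazakov's formula [Ka],

$$\Pi(\rho,0)=8\sum_{k\ge1}\frac{(-1)^{k+1}k}{(k^2-\rho^2)^2}.$$

So for even $d$, the MS coefficients of the $\phi^4$ graphs $K_{ab}$ satisfy

$$\sum_{a+b=d}(-1)^b\frac{w_{ab}}{a!\,b!}=4(d+2)(1-2^{-d-2})\,\zeta(d+3).$$

There are $d+1$ terms and $a!\,b!\ge d!/2^d$. Hence

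$$\max_{a+b=d}|w_{ab}|\ge 3\,d!/2^d\qquad(d\text{ even}).\tag{12}$$

Individual graphs therefore contribute factorially to the MS beta function.

**Remark 3.4.** These factorials cancel when the couplings are equal. For $\ell=3$, multiply (10) by $(1+r)^{-d-2}$, integrate over $r>0$, and integrate by parts. The result is

$$\sum_{a+b=d}w_{ab}=\frac{p_d(-1)+p_d(-2)}{d+2}.$$

Hence $w(y,y)$ converges, and a one-coupling calculation would not detect (12).

## 4. Asymptotic analysis

For a power series $f$ in one or several variables, define its *growth rate* by

$$\mathsf r(f)=\limsup_{|\mathbf k|\to\infty}\Big(\frac{|f_{\mathbf k}|}{|\mathbf k|!}\Big)^{1/|\mathbf k|},$$

where $\mathbf k$ is a multi-index and $|\mathbf k|$ is its sum. A convergent series has rate $0$.

The right side of (11) does not involve the regulator, which suggests that (11) is a statement about all schemes. We now prove such a statement for the complete theory.

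### 4.1. A Borel transform adapted to the renormalization group

Rescale $x$ so that $b_1=1$. This divides the growth rates by the original $b_1$. An *adapted Borel transform* is a linear map $\mathcal B:\mathbb C[[x]]\to\mathbb C[[\rho]]$, acting term by term, such that

$$\mathcal BD=\rho\,\mathcal B,\qquad \mathcal Bx^k=\frac{\rho^{k-1}}{(k-1)!}\,\sigma_k(\rho),\qquad \sigma_k(0)=1\qquad(k\ge1).\tag{13}$$

For $D=x^2\partial_x$, the ordinary Borel transform is an example. In general, $\mathcal B$ is a version of the modified Borel transform of Brown, Yaffe and Zhai [BYZ] and Grunberg [Gr]. We need it with bounds that allow $\beta$ and $\gamma$ to diverge.

**Lemma 4.1.** *An adapted Borel transform exists. If $\tau>0$ and $\mathsf r(\beta),\mathsf r(\gamma)<1/\tau$, it can be chosen so that every $\mathcal Bx^k$, $k\ge0$, is holomorphic on $|\rho|<\tau$ and bounded there by $C(k+1)^C\tau^k/k!$, with $C$ independent of $k$.*

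*Proof.* The series $D^kx=k!\,x^{k+1}+\cdots$ form a topological basis of $x\mathbb C[[x]]$. Setting $\mathcal BD^kx=\rho^k$ and $\mathcal B1=\rho^{-1}\mathcal B(2\gamma)$ proves the first claim.

For the second, write $\sigma_k=k^{-b_2\rho}\nu_k$. For $k\geq1$, the condition $\mathcal BDx^k=\rho\mathcal Bx^k$ becomes

$$\nu_k=\sum_{j\ge1}A_{kj}\,\nu_{k+j},\qquad A_{kj}=(kb_j+c_j)\frac{(k-1)!}{(k+j-1)!}\,\rho^{j-1}\Big(1+\frac jk\Big)^{-b_2\rho},\tag{14}$$

where $c_1=0$. Uniformly on $|\rho|<\tau$,

$$A_{k1}=1-\frac{b_2\rho}k+O(k^{-2}),\qquad A_{k2}=\frac{b_2\rho}k+O(k^{-2}),\qquad \sum_{j\ge3}|A_{kj}|=O(k^{-2}).$$

For the last estimate, use $|b_j|+|c_j|\le Cj!\,\tau_1^{-j}$ for some $\tau_1>\tau$, together with $k!\,j!/(k+j-1)!\le j\big/\binom{k+2}2$ for $j\ge3$.

Put $\nu_k=1+\sum_{i\ge k}\delta_i$. Then (14) takes the form

$$\delta_k=-\frac{b_2\rho}k\,\delta_{k+1}+\sum_{j\ge1}E_{kj}\,\nu_{k+j},\qquad \sum_j|E_{kj}|=O(k^{-2}).$$

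Consider the Banach space of sequences $(\delta_k)_{k\ge k_0}$ of holomorphic functions on the disc, with norm $\sup_{k,\rho}k^2|\delta_k|$. The right side is an affine map of this space whose linear part has norm $O(1/k_0)$. For large $k_0$ it has a fixed point.

Define the remaining $\nu_k$ downwards by (14). The $\nu_k$ are then uniformly bounded. At $\rho=0$, equation (14) says $\nu_k=\nu_{k+1}$, so $\nu_k(0)=1$. Finally, set

$$\mathcal B1=\sum_{j\ge2}\frac{c_j\,\rho^{j-2}\sigma_j}{(j-1)!},$$

which converges uniformly on the disc. The stated bounds follow. ∎

Apply $\mathcal B$ in each variable of $R$, and call the result $\hat R(\rho_1,\dots,\rho_m)$. This uses only the three series in (4).

**Theorem 4.2.** *In every scheme, for the ordinary or the planar theory and any adapted Borel transform, there is a series $B\in\mathbb C[[\rho]]$ with $B(0)\ne0$ such that*

$$\hat R(\rho)=c\,H(\rho)\prod_{i=1}^mB(\rho_i)\qquad\text{on }\ \rho_1+\dots+\rho_m=0 .\tag{15}$$

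*Proof.* Let $B=\mathcal BP(x,0)$ and transform (7). Each $D_i$ becomes multiplication by $\rho_i$, so the term containing $W_0$ vanishes on the hyperplane. By (5), (6) and (13),

$$\rho B=\mathcal B\big(\kappa x^2+O(x^3)\big)=\kappa\rho+O(\rho^2),$$

where $\kappa$ has been rescaled along with $x$. Thus $B(0)\ne0$. ∎

The series $B$ contains every self-energy graph of the theory. We assume nothing about it, not even convergence.

### 4.2. Renormalons in the complete theory

Let $K$ contain a triangle, and take $m=4$. Choose the marked edges $1,2$ in the triangle and $3,4$ outside it. For the ordinary theory we may take the tetrahedron, so that (3) has $4N+6$ fields. For the planar theory we may take the wheel with four spokes, with its legs on the rim, so that (3) has twelve matrices. Put

$$T(s,t)=\hat R(s,t,-s,-t),\qquad M(s,t)=H(s,t,-s,-t).$$

By (2), the function $M$ depends only on $K$ and its marked edges.

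**Theorem 4.3.** *In every scheme, for the ordinary or the planar theory,*

$$\frac{T(s,t)\,T(0,0)}{T(s,0)\,T(0,t)}=\frac{M(s,t)\,M(0,0)}{M(s,0)\,M(0,t)}.\tag{16}$$

*The right side is analytic for $s,t\ge0$ with $s+t<1$, and tends to infinity at every point of the open segment $s+t=1$, $s,t>0$. Moreover, in the original normalization of the couplings,*

$$\mathsf r(R)\ge \frac{b_1}2\qquad\text{or}\qquad \max\{\mathsf r(\beta),\mathsf r(\gamma)\}\ge2b_1 .\tag{17}$$

*Proof.* By (15), $T(s,t)=c\,M(s,t)\,B(s)B(-s)B(t)B(-t)$. The factors $B$ are invertible and cancel in (16).

For $s,t\ge0$, primitivity gives $\omega_J\ge1-s-t$ for every $J$, with equality for the triangle. By (b), $M$ is positive and analytic for $s+t<1$. On the open segment $s+t=1$, all $\rho_e$ are less than $1$ and the integral (2) diverges. Fatou's lemma shows that $M(s,t)\to\infty$ there, while $M(s,0)$ and $M(0,t)$ stay finite and positive.

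Suppose that (17) fails, and rescale so that $b_1=1$. Choose $\tau\in(\frac12,1)$ with

$$\mathsf r(\beta),\mathsf r(\gamma)<1/\tau,\qquad 4\tau\,\mathsf r(R)<1,$$

and take $\mathcal B$ from Lemma 4.1. Since $\sum_{|\mathbf k|=d}d!/(k_1!k_2!k_3!k_4!)=4^d$, the series defining $\hat R$ converges uniformly on $|\rho_i|<\tau$. So $T$ is holomorphic for $|s|,|t|<\tau$.

Clear denominators in (16). By analytic continuation,

$$T(s,t)\,T(0,0)\,M(s,0)\,M(0,t)=M(s,t)\,M(0,0)\,T(s,0)\,T(0,t)$$

for $0\le s,t<\tau$ with $s+t<1$. As $T(0,0)\neq0$, the functions $T(s,0)$ and $T(0,t)$ have isolated zeros. Choose $s_0\in(1-\tau,\tau)$ with $T(s_0,0)\,T(0,1-s_0)\ne0$, and let $(s,t)\to(s_0,1-s_0)$. The left side stays bounded and the right side does not. This is a contradiction. ∎

In the Borel variables $u_i=\rho_i/b_1$ of the original couplings, the singular line is $u_1+u_2=1/b_1$. This is the position of the first ultraviolet renormalon. It comes from the triangle, a subgraph with six legs, in agreement with the usual association of that renormalon with operators of dimension six [Be].

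The potential (3) is special, but its consequences extend to typical potentials. If $f=\sum_k f_k$ with $f_k$ homogeneous of degree $k$, write

$$\mathsf r(f;\theta)=\limsup_{k\to\infty}\big(|f_k(\theta)|/k!\big)^{1/k}$$

for the growth rate along the ray through $\theta$. We pass from coefficients to rays by a polynomial inequality, a device that Pérez-Marco used for Birkhoff normal forms [PM].

**Lemma 4.4.** *For every box $Q\subset\mathbb R^q$ there is a constant $C_Q$ with the following property. If $\mathsf r(f;\theta)\le A$ on a subset $E\subset Q$ of positive measure, then $\mathsf r(f)\le C_Q\,A\,|Q|/|E|$.*

*Proof.* Let $A'>A$. For a large enough constant $C$, the set $E'\subset E$ on which $|f_k|\le CA'^kk!$ for all $k$ has measure at least $|E|/2$. The inequality of Brudnyi and Ganzburg [BG] states that a real polynomial $p$ of degree $k$ satisfies

$$\sup_Q|p|\le\big(4q|Q|/|E'|\big)^k\sup_{E'}|p|.$$

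Expansion in Chebyshev polynomials bounds the coefficients of $p$ by $C_1^{k+1}\sup_Q|p|$, where $C_1$ depends only on $Q$. Apply both bounds to the real and imaginary parts of each component of $f_k$, and let $A'\to A$. ∎

**Corollary 4.5.** *Let $n\ge12$. In every scheme, the planar beta function of the $n$-matrix model satisfies $\mathsf r(\boldsymbol\beta;\lambda)>0$ for almost every Hermitian quartic potential $\lambda$. In particular, it converges in no scheme.*

*Proof.* Apply (17) to the wheel with four spokes. By (4), the restriction of $\boldsymbol\beta$ to the family (3) has positive rate. Complex linear substitutions increase a rate by at most a constant factor. Hence $\boldsymbol\beta$ has positive rate in real coordinates on the space of Hermitian potentials. Now use Lemma 4.4 with $A=0$. ∎

For the ordinary theory in our normalization, the instanton calculation predicts the rate $\max_{|\phi|=1}\lambda(\phi)$ for a positive quartic form [Li, BLZ]. For the series in (4), it predicts a rate of at most $1$. In contrast, (17) forces one of them to have rate at least $(N+8)/12$, which exceeds $1$ for $N\ge5$. The discrepancy persists for real stable potentials.

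**Corollary 4.6.** *There is an absolute constant $c_*>0$ such that, for every $N$ and every scheme, some real quartic form in $4N+6$ variables satisfies*

$$0<\lambda(\phi)\le|\phi|^4\quad(\phi\ne0),\qquad \mathsf r(\boldsymbol\beta;\lambda)\ge c_*(N+8).$$

*Proof.* For the tetrahedron, consider

$$\lambda=\sum_fx_f|\phi_f|^4+\sum_vh_v\prod_{f\ni v}\phi_f^1,$$

where $f$ runs over all ten edges and legs. Let $Q\subset\mathbb R^{14}$ be the box $\frac12\le x_f\le\frac34$, $|h_v|\le\frac12$. By the inequality of arithmetic and geometric means, the second sum has modulus at most $\frac14\sum_f|\phi_f|^4$. Hence $0<\lambda(\phi)\le|\phi|^4$ throughout $Q$.

By (4) and (17), $\boldsymbol\beta$ has rate at least $(N+8)/12$ as a series in these fourteen parameters. Lemma 4.4 with $E=Q$ gives the claim for any $c_*<1/(12C_Q)$. ∎

### 4.3. Singularities off the real axis

We return to MS and the series $w$ of Section 3. For $y_1,y_2>0$, its one-variable Borel transform is

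$$\mathcal W(u)=\sum_{a,b}w_{ab}\,y_1^ay_2^b\,\frac{u^{a+b}}{(a+b+1)!}=\int_0^1\hat w\big(\theta y_1u,(1-\theta)y_2u\big)\,d\theta .\tag{18}$$

**Theorem 4.7.** *For the model (8) and all $y_1,y_2>0$, the series $\mathcal W$ converges near $0$ and extends holomorphically to the strip $|\operatorname{Im}u|<\pi/\max(y_1,y_2)$. For almost all $y_1,y_2>0$ its radius of convergence is finite, so its nearest singularities are not real.*

*Proof.* By (12), $\mathsf r(w)>0$. Lemma 4.4 then shows that the radius is finite almost everywhere. It remains to prove the first statement.

By (c) and primitivity, $\Pi$ is holomorphic near $\Omega\times\{0\}$, where $\Omega=\mathbb C\setminus\{\rho\in\mathbb R:|\rho|\ge1\}$. Let $0<r\le1$. Insert the Mellin–Barnes integral for $(1+r)^{-\ell}$ into (10) and sum over $d$. This gives

$$\hat w\Big(\frac{rs}{1+r},\frac s{1+r}\Big)=\frac{(1+r)^\ell}{2\pi i}\int_{\operatorname{Re}j=-1/2}\Gamma(-j)\,\Gamma(\ell+j)\,r^j\,\mathcal E(j,s)\,dj,\tag{19}$$

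where

$$\mathcal E(j,s)=\sum_{d\ge0}\frac{p_d(j)\,s^d}{(\ell+d-1)!}.$$

Cauchy's estimate gives $|p_d(j)|\le C^{d+1}(1+|j|)^d$, and the gamma factors are $O(|j|^{\ell-1}e^{-\pi|\operatorname{Im}j|})$. Thus $\mathcal E$ is entire. For small $|s|$, the sum and integral converge absolutely, with a bound $O(r^{-1/2})$.

Next, extract the coefficient $p_d(j)$ by a contour integral over a large circle:

$$p_d(j)=\frac1{2\pi i}\oint\Pi\Big(\frac1\xi,-\frac1{j\xi}\Big)(-j\xi)^d\,\frac{d\xi}\xi .$$

Fix $0<\delta<1$. When $\operatorname{dist}(\xi,[-1,1])\ge\delta$, the point $1/\xi$ lies in a compact subset of $\Omega$. For large $|j|$, the factor $\Pi$ is therefore holomorphic and uniformly bounded in this region. Move the contour to the curve at distance $\delta$ from $[-1,1]$.

The function $\sum_d\zeta^d/(\ell+d-1)!$ is bounded by $e^{|\operatorname{Re}\zeta|}$, by Taylor's formula with integral remainder. So, for large $|j|$ on the line $\operatorname{Re}j=-\frac12$,

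$$|\mathcal E(j,s)|\le C_\delta\exp\big(|\operatorname{Im}j|\,(|\operatorname{Im}s|+\delta|s|)+|s|\big).$$

Since $\delta$ is arbitrary, (19) is holomorphic on $|\operatorname{Im}s|<\pi$ and is locally uniformly $O(r^{-1/2})$ there.

For $r\ge1$, exchange the two chains. This replaces $\Pi(\rho,\epsilon)$ by $\Pi(\ell\epsilon-\rho,\epsilon)$, which is also holomorphic near $\Omega\times\{0\}$. We obtain the same strip and the bound $O(r^{1/2})$.

In (18) we have

$$r=\frac{\theta y_1}{(1-\theta)y_2},\qquad s=\big(\theta y_1+(1-\theta)y_2\big)u .$$

On the stated strip, the integrand is therefore holomorphic in $u$ and locally uniformly $O\big((\theta(1-\theta))^{-1/2}\big)$. This bound is integrable, which completes the proof. ∎

Theorem 4.7 concerns one coefficient of the $1/N$ expansion, whereas Theorem 4.3 and its corollaries concern the complete theory. We have not shown that the non-real singularities persist at finite $N$. Nor have we determined the smallest number of matrices for which Corollary 4.5 holds. For the single-trace coupling of one matrix it fails, by [tH].

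## References

[Ba] P.-H. Balduf, *Dyson–Schwinger equations in minimal subtraction*, Ann. Inst. H. Poincaré D 12 (2025), 1–50.

[BDY] M. Borinsky, G. V. Dunne and K. Yeats, *Tree-tubings and the combinatorics of resurgent Dyson–Schwinger equations*, arXiv:2408.15883.

[Be] M. Beneke, *Renormalons*, Phys. Rep. 317 (1999), 1–142.

[BG] Yu. A. Brudnyi and M. I. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR Izv. 7 (1973), 345–356.

[BK] D. J. Broadhurst and D. Kreimer, *Exact solutions of Dyson–Schwinger equations for iterated one-loop integrals and propagator-coupling duality*, Nucl. Phys. B 600 (2001), 403–422.

[BLZ] E. Brézin, J. C. Le Guillou and J. Zinn-Justin, *Perturbation theory at large order I*, Phys. Rev. D 15 (1977), 1544–1557.

[BP] P.-H. Balduf and E. Panzer, *Renormalized tropical field theory*, arXiv:2512.21091.

[BYZ] L. S. Brown, L. G. Yaffe and C. Zhai, *Large-order perturbation theory for the electromagnetic current-current correlation function*, Phys. Rev. D 46 (1992), 4712–4735.

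[CK] A. Connes and D. Kreimer, *Renormalization in quantum field theory and the Riemann–Hilbert problem II*, Commun. Math. Phys. 216 (2001), 215–241.

[Co] J. C. Collins, *Renormalization*, Cambridge University Press, 1984.

[CR] C. de Calan and V. Rivasseau, *Local existence of the Borel transform in Euclidean $\Phi^4_4$*, Commun. Math. Phys. 82 (1981), 69–100.

[DDRS] N. A. Dondi, G. V. Dunne, M. Reichert and F. Sannino, *Towards the QED beta function and renormalons at $1/N_f^2$ and $1/N_f^3$*, Phys. Rev. D 102 (2020), 035005.

[DFR] F. David, J. Feldman and V. Rivasseau, *On the large order behavior of $\Phi^4_4$*, Commun. Math. Phys. 116 (1988), 215–233.

[Gr] G. Grunberg, *The renormalization scheme invariant Borel transform and the QED renormalons*, Phys. Lett. B 304 (1993), 183–188.

[JO] I. Jack and H. Osborn, *Scheme dependence and multiple couplings*, arXiv:1806.08598.

[Ka] D. I. Kazakov, *Multiloop calculations: method of uniqueness and functional equations*, Theor. Math. Phys. 62 (1985), 84–89.

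[KY] D. Kreimer and K. Yeats, *An étude in non-linear Dyson–Schwinger equations*, Nucl. Phys. B Proc. Suppl. 160 (2006), 116–121.

[Li] L. N. Lipatov, *Divergence of the perturbation-theory series and the quasi-classical theory*, Sov. Phys. JETP 45 (1977), 216–223.

[OY] N. Olson-Harris and K. Yeats, *The algebraic structure of Dyson–Schwinger equations with multiple insertion places*, arXiv:2501.12350.

[Pa] E. Panzer, *Feynman integrals and hyperlogarithms*, PhD thesis, arXiv:1506.07243.

[PM] R. Pérez-Marco, *Convergence or generic divergence of the Birkhoff normal form*, Ann. of Math. 157 (2003), 557–574.

[PP] A. Palanques-Mestre and P. Pascual, *The $1/N_F$ expansion of the $\gamma$ and $\beta$ functions in QED*, Commun. Math. Phys. 95 (1984), 277–287.

[Sp] E. R. Speer, *Generalized Feynman Amplitudes*, Princeton University Press, 1969.

[tH] G. 't Hooft, *Can we make sense out of "quantum chromodynamics"?*, in The Whys of Subnuclear Physics, Plenum, 1979, 943–982.

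[Vl] A. A. Vladimirov, *Method of calculating renormalization-group functions in the scheme of dimensional regularization*, Theor. Math. Phys. 43 (1980), 417–422.
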